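\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cl}[1]{\mathbf{#1}}
\newcommand{\Prog}{\mathbf{Prog}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vin}{\mathsf{in}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\free}{\mathsf{free}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\arr}{arr}

\title{Interaction Graphs: Catalysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what interaction graphs compute over a Bernoulli shift. Our programs are finite graphs whose edges permute pointers to the input and act on an infinite random tape indexed by a group $G$. They need only give the right answer almost surely: they obey no bound on time or space, and they need not restore the tape. We show that, for every infinite finitely generated linear group $G$, they decide exactly the languages of catalytic logarithmic space $\cl{CL}$ \cite{bckls}. Taking $G=\Z$, we obtain a characterisation of $\cl{CL}$ in Girard's geometry of interaction in the hyperfinite factor \cite{goi5}. Free groups give the same class in a factor which is not hyperfinite, while every language is decided over some solvable group. Hyperfiniteness is therefore neither necessary nor sufficient for such a complexity bound. What limits the length of executions is the finiteness of the trace.
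\end{abstract}

\section*{Introduction}

We identify the complexity class computed by geometry of interaction when the space it acts on carries a shift. We work with Seiller's interaction graphs \cite{mult}, in the measured form he later gave them \cite{graphings}: a proof is represented by a graph made of disjoint transpositions, and cut-elimination by alternating paths. The edges of our programs are measure-preserving maps which exchange pointers to the input, or flip and shift a tape of independent random bits indexed by a group $G$. We write $\Prog(G)$ for the class of languages that these programs decide with probability one.

Our main result (Theorem \ref{main}) is a dichotomy. For a finitely generated linear group $G$, over any field,
\begin{equation}
\Prog(G)=\cl{L}\ \text{ if $G$ is finite,}\qquad \Prog(G)=\cl{CL}\ \text{ if $G$ is infinite.}\nonumber
\end{equation}
As far as we know, this is the first characterisation of a catalytic class by the methods of implicit complexity. The last part of the paper draws the consequences for von Neumann algebras. Our results concern successful graphs, which are the counterpart of proofs, and their probabilistic version. We do not settle the case of arbitrary hermitian operators.

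\subsubsection*{Complexity in the Hyperfinite Factor}

Girard moved geometry of interaction into the hyperfinite factor \cite{goi5} with the aim of explaining the logics of bounded complexity by the structure of that algebra. This prospect is one of the motivations given in \cite{mult} for interaction graphs. It raises two questions. What do the operators of the factor compute? And is hyperfiniteness the reason why they compute no more?

Previous answers to the first question use the finite permutations of an infinite tensor product. Following a proposal of Girard \cite{normativity}, Aubert and Seiller obtained in this way the classes $\cl{coNL}$ and $\cl{L}$ \cite{conl,logperm}, and Seiller obtained the hierarchy of multihead automata \cite{automata}. A program then reaches a bounded number of tensor factors, and so has a logarithmic amount of memory. Aubert, Bagnol and Seiller reach polynomial time by adding a stack \cite{unary}, but pushing on a stack does not preserve a finite trace. A shift does preserve it, and gives a single program access to all the tensor factors. It is thus a natural way to obtain unbounded memory without leaving the finite setting.

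\subsubsection*{Catalysis}

Catalytic computation was introduced by Buhrman, Cleve, Kouck\'y, Loff and Speelman \cite{bckls}. A catalytic machine has a logarithmic work tape, and borrows a tape of polynomial length which is full of someone else's data and must be handed back unchanged. The resulting class $\cl{CL}$ contains uniform $\cl{TC}^{1}$ and is contained in $\cl{ZPP}$ \cite{bckls}. It also contains bipartite matching \cite{am} and general matching \cite{cdkms}. Neither the polynomial length nor the restoration appears in our definition of programs. We will show that both can be recovered from the preservation of the measure.

Several of our tools are borrowed. The bound on the average length of executions is Kac's lemma \cite{kac}, whose finite version underlies the inclusion $\cl{CL}\subseteq\cl{ZPP}$. Machines are made reversible by walking around their configuration tree, an idea of Sipser \cite{sipser} and of Lange, McKenzie and Tapp \cite{lmt} which Dulek applied to catalytic machines (see \cite{clmp}). For the converse we use the ``compress-or-random'' method \cite{pyne,clmp}, and in particular the observation of Cook, Li, Mertz and Pyne \cite{clmp} that a long reversible run can store its own time. The new difficulty is that, when $G$ has exponential growth, a run of polynomial length chooses its cells among exponentially many. We deal with it by folding the tape onto a finite quotient of $G$, and by showing that a collision can itself be turned into free space.

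\section{Some Results on Measured Graphs}\label{graphs}

In this section $(\Omega,\mu)$ is a probability space. For a finite set $V$, we equip $V\times\Omega$ with the product of the counting measure and $\mu$.

\begin{definition}[Graphings]
A \emph{graphing} on a finite set of vertices $V$ is a finite set of \emph{edges} $(v,v',C,\gamma)$. Here $v,v'\in V$ are the source and the target, the \emph{domain} $C$ is a measurable subset of $\Omega$, and $\gamma$ is a measure-preserving automorphism of $\Omega$. Such an edge leads from $(v,\omega)$ to $(v',\gamma\omega)$ for every $\omega\in C$. Its \emph{inverse} is $(v',v,\gamma C,\gamma^{-1})$.
\end{definition}

\begin{definition}[Success]
A graphing is \emph{successful} when it contains the inverses of its edges, and distinct edges with the same source have disjoint domains.
\end{definition}

A successful graphing defines a measure-preserving partial involution of $V\times\Omega$, which we denote by the same letter.

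\begin{remark}
This is the variant of the notion of success of \cite{mult} in which fixed points are allowed. The programs built in section \ref{machines} have no fixed points, so that our main theorem holds for the stricter notion as well.
\end{remark}

When two successful graphings are plugged together, the alternating path leaving a given point is unique. It will be convenient to follow it two edges at a time.

\begin{definition}[Runs]
Let $V=O\uplus U$, let $P$ be a successful graphing on $V$, and let $W$ be a successful graphing on $U$. We extend $W$ by the identity on $O\times\Omega$, and we call the partial injection $f=W\circ P$ a \emph{step}.

The \emph{run} from $x\in O\times\Omega$ is the sequence $x_{0}=x$, $x_{t+1}=f(x_{t})$. It \emph{ends} at $x_{t}$ as soon as $t\geqslant 1$ and $x_{t}\in O\times\Omega$. It is \emph{stuck} at $x_{t}$ if it has not ended and $f(x_{t})$ is undefined. In both cases its \emph{length} $\ell(x)$ is $t$. Otherwise $\ell(x)=\infty$.
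\end{definition}

The runs that end are exactly the edges of the reduction of $P$ and $W$, in the sense of \cite{mult}.

\begin{lemma}\label{rewind}
If $x_{t}=y_{s}$, where $1\leqslant t\leqslant\ell(x)$ and $1\leqslant s\leqslant\ell(y)$, then $t=s$ and $x=y$.
\end{lemma}

\begin{proof}
Say $t\geqslant s$. By injectivity of $f$ we have $x_{t-s}=y\in O\times\Omega$. As $t-s<\ell(x)$, this forces $t-s=0$.
\end{proof}

\begin{proposition}[Kac's bound]\label{kac}
We have $\int_{O\times\Omega}\ell\leqslant |V|$. In particular, almost every run is finite.
\end{proposition}

\begin{proof}
Let $X_{t}=\{x~|~\ell(x)\geqslant t\}$. The integral is the sum of the measures of the $X_{t}$ for $t\geqslant 1$. The set $f^{t}(X_{t})$ has the same measure as $X_{t}$. By Lemma \ref{rewind} these images are pairwise disjoint, and they lie in a space of measure $|V|$.
\end{proof}

\section{Words and Programs}\label{programs}

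From now on $G$ is a group with a fixed finite symmetric set of generators. We work on the space
\begin{equation}
\Omega_{G}=(\mathbb{R}/\Z)^{\N}\times\{0,1\}^{G}\nonumber
\end{equation}
with the product of the uniform measures. A point $\omega$ consists of \emph{pointers} $p_{0},p_{1},\dots$ and of a \emph{tape} $\beta$. We will use the following measure-preserving maps:
\begin{itemize}
\item the \emph{exchange} $\tau_{j}$ of $p_{0}$ and $p_{j}$, with $\tau_{0}$ the identity;
\item the \emph{flip} $\phi$, which changes the bit $\beta(1_{G})$;
\item for each generator $s$, the \emph{shift} $\sigma_{s}$, given by $(\sigma_{s}\beta)(g)=\beta(sg)$.
\end{itemize}
One may also think of the tape as fixed, and of $\sigma_{s}$ as moving a head from $g$ to $gs$. Nothing on the tape marks the initial position of this head.

Let $w=w_{1}\dots w_{n}$ be a binary word. We put $w_{0}=\star$, read the indices modulo $n+1$, and write $I_{i}=[\frac{i}{n+1},\frac{i+1}{n+1}[$. A pointer lying in $I_{i}$ is said to \emph{read} $w_{i}$.

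\begin{definition}[Words]
Let $\Sigma=\{0,1,\star,\circ\}\times\{+,-\}$. The graphing $W_{w}$ on $\Sigma$ consists of the following edges and their inverses:
\begin{itemize}
\item for $0\leqslant i\leqslant n$, an edge from $(w_{i},+)$ to $(w_{i+1},-)$, of domain $\{p_{0}\in I_{i}\}$, which adds $\frac{1}{n+1}$ to $p_{0}$;
\item an edge from $(\circ,+)$ to $(\circ,-)$, of domain $\Omega_{G}$, carrying the identity.
\end{itemize}
\end{definition}

This graphing is successful. Its first edges are the usual representation of binary lists \cite{normativity,conl,automata}. The last one is an axiom link, which lets a program take a step without moving a pointer.

\begin{definition}[Programs]
A \emph{program} of arity $k\geqslant 1$ over $G$ is given by a finite set $D$, its \emph{dialect}, an element $\delta_{0}\in D$, and a successful graphing $P$ on $V=O\uplus U$, where
\begin{equation}
O=\{\vin,\yes,\no\}\times D,\qquad U=\Sigma\times D.\nonumber
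\end{equation}
Each edge must carry a composite of flips, shifts and exchanges $\tau_{j}$ with $j<k$. Membership in its domain must depend only on finitely many bits of the tape.
\end{definition}

We plug $P$ with the graphing on $U$ made of one copy of $W_{w}$ for each element of $D$. The \emph{initial points} are the points $((\vin,\delta_{0}),\omega)$ such that $p_{0},\dots,p_{k-1}$ read $\star$.

\begin{definition}[Decision]
A program \emph{decides} a language $L$ when, for every word $w$, the run from almost every initial point ends on a vertex $\yes$ if $w\in L$, and on a vertex $\no$ if $w\notin L$. We denote by $\Prog(G)$ the class of the languages decided by programs over $G$.
\end{definition}

The \emph{control} of a point is its vertex together with the indices of the intervals $I_{i}$ containing $p_{0},\dots,p_{k-1}$. There are
\begin{equation}
K=|V|(n+1)^{k}\nonumber
\end{equation}
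controls. The control and the tape of a point determine those of the next point of the run. All initial points have the same control, so we can speak of \emph{the run on $\beta$}.

\begin{lemma}\label{finite}
Suppose that $P$ decides $L$, and fix a word $w$. For every tape $\beta$, the run on $\beta$ is never stuck, and gives the right answer if it ends. The average length of this run is at most $K$.
\end{lemma}

\begin{proof}
A run which ends or is stuck has consulted finitely many bits. It therefore behaves in the same way on a set of tapes of positive measure, and this proves the first claim. The second follows from Proposition \ref{kac}, since the set of initial points has measure $(n+1)^{-k}$.
\end{proof}

\begin{corollary}\label{zpp}
For any finitely generated group $G$, the class $\Prog(G)$ is contained in $\cl{ZPP}$ relative to the word problem of $G$.
\end{corollary}

\begin{proof}
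Simulate $2K$ steps, drawing each bit of the tape when it is first consulted, and using the oracle to recognise the cells already met. With probability at least $1/2$ the run ends, and its answer is then right.
\end{proof}

Before going further, we show that probabilistic weights add nothing. A \emph{Markov program} is defined like a program, except that domains may overlap and that the edges have rational weights in $]0,1]$. Inverse edges must have equal weights, and the total weight leaving a point must be at most $1$. It decides $L$ when, for every word and almost every initial point, the alternating paths leading to the right answer have total weight $1$.

\begin{proposition}\label{markov}
A language decided by a Markov program over $G$ belongs to $\Prog(G)$.
\end{proposition}

\begin{proof}
By splitting edges we may suppose that all weights equal $1/q$. At most $q$ edges leave each point, and we number them according to a fixed order on the set of edges. We now take the dialect $D\times\{1,\dots,q\}$. We link the copy $i$ of $x$ to the copy $i'$ of $y$ when the $i$-th edge at $x$ leads to $y$ and its inverse is the $i'$-th edge at $y$. These numbers depend on finitely many bits, so this defines a program.

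Its runs project onto alternating paths of the Markov program. Start from a point where the right answer has weight $1$. Then no weight is lost along any path: the program always has $q$ edges available, the word always has one, and no path ends on a wrong vertex. Hence the new run is neither stuck nor wrong, and it is almost surely finite by Proposition \ref{kac}.
\end{proof}

\section{Interpretation of Machines}\label{machines}

We recall the definition of \cite{bckls}. A language is in $\cl{CL}$ when it is decided by a deterministic Turing machine with a read-only input, a work tape of size $O(\log n)$, and a \emph{catalytic tape} of $n^{O(1)}$ bits. Whatever the initial content of the catalytic tape, the machine must halt with the right answer and with this content restored.

\begin{definition}[Machines over a group]
A \emph{$G$-machine} is a deterministic logarithmic space Turing machine with an additional tape $\beta\in\{0,1\}^{G}$, on which it can read $\beta(1_{G})$ and apply the flip and the shifts. It \emph{decides $L$ with restoration} when, for every input and every $\beta$, it halts with the right answer and with the tape $\beta$.
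\end{definition}

Such a machine is in general irreversible, whereas a program is an involution. The next theorem shows that restoration is enough to bridge the gap.

\begin{theorem}\label{tour}
A language decided with restoration by a $G$-machine belongs to $\Prog(G)$.
\end{theorem}

\begin{proof}
We first put the machine in a normal form. A logarithmic work tape can be simulated by finitely many two-way input heads \cite{hartmanis}, and this does not affect the additional tape. We may thus suppose that there is no work tape, and that the machine has $k$ heads on the circular word $\star w$, which start and finish on $\star$. (The empty word is treated separately by the finite control.) The set of states $Q$ contains a non-final initial state $q_{0}$ and two final states, one for each answer. Every non-final state has an instruction of one of three kinds:
\begin{itemize}
\item a \emph{test} chooses the next state from the tuple $a$ of letters read by the heads and the bit $b=\beta(1_{G})$;
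\item a \emph{tape move} applies a given flip or shift, and goes to a given state;
\item a \emph{head move} moves a given head in a given direction, and goes to a given state.
\end{itemize}
We identify the heads with the pointers $p_{0},\dots,p_{k-1}$, which move by $\pm\frac{1}{n+1}$. A configuration is then a pair $(q,\omega)$.

\emph{Darts.} We label the half-edges of the configuration graph at $(q,\omega)$ by a set $\Lambda(q,a,b)$, which contains:
\begin{itemize}
\item the label $\out$, if $q$ is not final;
\item each state whose instruction is a move going to $q$, or a test which chooses $q$ on $(a,b)$;
\item the label $\free$, if $q$ is initial or final and $a=(\star,\dots,\star)$.
\end{itemize}
Moves are bijections of $\Omega_{G}$, so each label of the second kind corresponds to exactly one predecessor. A half-edge labelled $\free$ is attached to nothing. We fix a cyclic order on each set $\Lambda(q,a,b)$.

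A \emph{dart} is a tuple $d=(q,a,\omega,\lambda)$ with $\lambda\in\Lambda(q,a,\beta(1_{G}))$. Here $a\in\{0,1,\star\}^{k}$ is arbitrary, so that the notion does not depend on $w$. The dart is \emph{consistent} when the pointers do read $a$. We write $d^{+}$ for the dart obtained by replacing $\lambda$ with the next label.

A dart which is not free has an instruction: that of $q$ if $\lambda=\out$, and the reverse of that of $\lambda$ otherwise. We denote by $(\bar{q},\bar{\lambda})$ the state and the label at the other end of the edge. If $\lambda=\out$ and $q'$ is the next state, this pair is $(q',q)$. Otherwise it is $(\lambda,\out)$. When $d$ is consistent, we write $\bar{d}$ for the consistent dart at the other end.

\emph{The program.} Let $D=Q\times(Q\uplus\{\out\})\times\{0,1,\star,\circ\}^{k}$, with any $\delta_{0}$. We associate to darts a point of departure and a point of arrival. If the instruction of $d$ moves head $j$ in direction $\epsilon$, we write $a^{j}$ for $a$ with $a_{j}$ replaced by $\circ$, and put
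\begin{align*}
\dep(d)&=((a_{j},\epsilon),(q,\lambda,a^{j}),\tau_{j}\omega), &
\arr(d)&=((a_{j},\epsilon),(\bar{q},\bar{\lambda},a^{j}),\tau_{j}\omega).
\end{align*}
If it applies $\gamma$ to the tape, where $\gamma$ is the identity for a test, we put
\begin{align*}
\dep(d)&=((\circ,+),(q,\lambda,a),\omega), &
\arr(d)&=((\circ,-),(\bar{q},\bar{\lambda},a),\gamma\omega).
\end{align*}
For a free dart in the initial state we only define $\arr(d)=(\vin,\delta_{0},\omega)$. For a free dart in a final state we only define $\dep(d)$, which is $(\yes,\delta_{0},\omega)$ or $(\no,\delta_{0},\omega)$ according to the answer. The definition of $W_{w}$ gives, for every consistent dart which is not free,
\begin{equation}
W_{w}(\dep(d))=\arr(\bar{d}).\label{cross}
\end{equation}

The maps $\dep$ and $\arr$ are injective and have disjoint images. For tests and tape moves, the sign separates the two images, and crossing an edge is an involution on darts. For head moves, the state and label recorded in the dialect determine the head and a direction. The sign agrees with this direction for $\dep$, and is opposite to it for $\arr$. The dart can then be read off the point.

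We let $P$ exchange $\arr(d)$ and $\dep(d^{+})$ whenever both are defined. This is a disjoint union of transpositions, independent of $w$. Once $q,a,\lambda$ and the bit $b$ are fixed, these two points have the form $(v_{1},\gamma_{1}\omega)$ and $(v_{2},\gamma_{2}\omega)$ with $v_{i},\gamma_{i}$ fixed. They are joined by the edge of domain $\gamma_{1}\{\beta(1_{G})=b\}$ carrying $\gamma_{2}\gamma_{1}^{-1}$. Thus $P$ is a program.

\emph{Correctness.} Let $\omega$ be such that the $k$ pointers read $\star$. The machine goes from $(q_{0},\omega)$ to $(q_{f},\omega)$, where $q_{f}$ is the right final state. Consider the connected component of these configurations. Every configuration has at most one successor, so this component is a tree, all of whose vertices lead to $(q_{f},\omega)$. If it contains another starting configuration $(q_{0},\omega')$, then restoration gives $\omega'=\omega$. The tree therefore has exactly two free darts, an initial one and a final one.

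By (\ref{cross}), the run from $(\vin,\delta_{0},\omega)$ walks around this tree: having arrived through $d$, it leaves through $d^{+}$. It stops only when $d^{+}$ is free, and by Proposition \ref{kac} it does stop for almost every $\omega$. In a tree, a walk which leaves a vertex by an edge can only come back by the same edge. Hence the run uses all the other darts of a vertex before it turns to the dart by which it first entered. Applying this along the path from $(q_{0},\omega)$ to $(q_{f},\omega)$, we see that it meets the final free dart before it can return to the initial one. So it ends on the right answer.
\end{proof}

\begin{corollary}\label{lower}
We always have $\cl{L}\subseteq\Prog(G)$. If $G$ has an element of infinite order, then $\cl{CL}\subseteq\Prog(G)$.
\end{corollary}

\begin{proof}
The first inclusion uses machines which ignore the tape. If $g$ has infinite order, a $G$-machine can keep the $i$-th catalytic bit in the cell $g^{i}$. It records the position $i$ of the head on its work tape, and brings the head back before halting.
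\end{proof}

\section{Finite Quotients}\label{quotients}

We now turn to the converse inclusion. In this section $G$ is a finitely generated linear group, and $P$ is a program over $G$ deciding a language $L$. Our aim is the following theorem.

\begin{theorem}\label{upper}
The language $L$ belongs to $\cl{CL}$.
\end{theorem}

The proof needs three lemmas. The first is the classical argument which places the word problem of $G$ in logarithmic space \cite{lz,simon}.

\begin{lemma}\label{hash}
There is a constant $c\geqslant 1$ and, for every $m\geqslant 2$, a list of $m^{c}$ homomorphisms from $G$ to finite groups, with the following properties.
\begin{itemize}
\item The elements of these groups are written on $O(\log m)$ bits. Given $m$ and an index in the list, one can recognise them, compute their products and inverses, and compute the images of the generators, in space $O(\log m)$.
\item An element $g\neq 1_{G}$ of length $l$ lies in the kernel of a fraction $O(l/m)$ of the list.
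\end{itemize}
\end{lemma}

\begin{proof}
The entries of the generators lie in a finite extension of a field $F(X_{1},\dots,X_{r})$, with $F$ a prime field and $r\geqslant 1$. By restriction of scalars we may suppose that they lie in this field itself. Let $A$ be $\Z[X_{1},\dots,X_{r}]$ in characteristic zero, and $F[X_{1},\dots,X_{r}]$ otherwise. We write each generator $s$ as $M_{s}/\Delta$, where $M_{s}$ has entries in $A$ and $\Delta\in A$ is a common denominator. A ring morphism from $A$ to a finite field which does not annihilate $\Delta$ induces a homomorphism from $G$ to a finite general linear group. To the other ring morphisms we associate the trivial homomorphism.

If $g=s_{1}\cdots s_{l}\neq 1_{G}$, the matrix $\Delta(M_{s_{1}}\cdots M_{s_{l}}-\Delta^{l}\mathrm{Id})$ has a non-zero entry $h$. A ring morphism which does not annihilate $h$ gives a homomorphism which does not kill $g$. The degree of $h$ is $O(l)$, and in characteristic zero the absolute values of its coefficients sum to $2^{O(l)}$.

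In characteristic $p$, we evaluate at all points of $E^{r}$, where $E$ is a set of $m$ elements in a field of size at most $pm$. By the Schwartz--Zippel lemma, $h$ vanishes at a fraction $O(l/m)$ of them. In characteristic zero, we evaluate at a point of $\{1,\dots,m\}^{r}$ and reduce modulo one of the first $m^{2}$ primes. Outside a fraction $O(l/m)$ of the points, the value of $h$ is a non-zero integer, and it has $O(l\log m)$ prime factors.
\end{proof}

We now fix the tape and let a head move over it. There is a finite set $B\subseteq G$ containing $1_{G}$ such that, when the head is at $g$, each edge of $P$ consults only cells of $gB$, flips only cells of $gB$, and moves the head to $gh$ for some $h\in B$. We write $B^{2}$ for the set of products of two elements of $B$.

\begin{definition}[Folded runs]
Let $\pi:G\rightarrow H$ be a homomorphism to a finite group which is injective on $B^{2}$. A \emph{folded point} consists of a control, a head position $\bar{g}\in H$, and a \emph{table} $\theta\in\{0,1\}^{H}$. The edges of $P$ act on folded points by using the cell $\bar{g}\pi(b)$ in place of $gb$. The \emph{run through $\pi$ on $\theta$} starts from the initial control, with the head at $1_{H}$.
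\end{definition}

The program is still a partial involution on folded points. Indeed, since $\pi$ is injective on $B^{2}$, an edge changes the cells $\bar{g}\pi(B^{2})$ exactly as it would change the cells $gB^{2}$ of a tape with the same bits. The inverse edge consults only these cells, so it applies and undoes the change. The word does not touch the table. Consequently a folded run can always be executed backwards, whether or not it imitates a true run.

For a true or folded run, let $h_{1},h_{2},\dots\in B$ be the successive moves. We define, in $G$,
\begin{equation}
g_{u}=h_{1}\cdots h_{u},\qquad R_{u}=g_{0}B^{2}\cup\dots\cup g_{u}B^{2},\qquad R_{-1}=\emptyset.\nonumber
\end{equation}
The set $R_{u}$ is determined by the first $u$ steps, and these steps involve only the cells of $R_{u-1}$, or their images in the table.

\begin{lemma}\label{faithful}
Suppose that the run on $\beta$ and the run through $\pi$ on $\theta$ take the same edges during $u$ steps, and have not ended. Suppose that $\pi$ is injective on $R_{u}$, and that $\beta(x)=\theta(\pi(x))$ for all $x\in R_{u}$. Then they take the same edges at step $u+1$.
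\end{lemma}

\begin{proof}
All the flips so far took place in $R_{u}$, on which $\pi$ is injective. The current tape and the current table therefore still agree on $R_{u}$, which contains the cells consulted next. The controls are equal, and the true run is not stuck by Lemma \ref{finite}.
\end{proof}

Let us fix the input $w$ and choose our parameters. Each of them is taken to be the least power of two satisfying the stated inequality, and so is polynomial in $n$.

First, $T\geqslant 8K$. For $u\leqslant T$, the set $R_{u}$ has $O(T)$ elements, each of length $O(T)$. By Lemma \ref{hash} there is a constant $C\geqslant 1$ such that, in the list associated to $m$, the fraction of homomorphisms which are not injective on $R_{u}$ is at most $CT^{3}/m$. We use two lists:
\begin{itemize}
\item a \emph{short list} $(\pi'_{i})_{i<N'}$, for $m>CT^{3}$. Some $\pi'_{i}$ is injective on $R_{u}$;
\item a \emph{long list} $(\pi_{j})_{j<N}$, for $m\geqslant 4CT^{4}N'$. At most $N/(4TN')$ of the $\pi_{j}$ fail to be injective on $R_{u}$.
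\end{itemize}
Both $N$ and $N'$ are powers of two.

The set $R_{u}$ is too large for the work tape, but it can be queried. Suppose that the table of a folded run lies on the catalytic tape, and that this run lasts at least $u\leqslant T$ steps. Let $v\leqslant u$ and $b\in B^{2}$. To compute the image of $g_{v}b$ under a member of either list, we execute $v$ steps while multiplying the images of the moves, and then we undo these steps. This takes space $O(\log n)$ and leaves the table unchanged. Two elements of $R_{u}$ are equal if and only if their images agree under all the $\pi'_{i}$. We can therefore also enumerate $R_{u}\setminus R_{u-1}$, and decide whether a given member of either list is injective on $R_{u}$. For $u=0$ no step has to be executed.

\begin{definition}[Blocks]
A \emph{block} is a string $(j,t,\theta,\theta')$, where $j<N$ and $t<T$ are written in binary, and $\theta,\theta'$ are tables of a fixed polynomial size, large enough for all the groups of both lists.

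To \emph{examine} a block, we follow the run through $\pi_{j}$ on $\theta$. For $u=0,\dots,T-1$, we first test whether $\pi_{j}$ is injective on $R_{u}$. If it is not, we stop and say that the block has a \emph{collision at $u$}. If it is, we execute step $u+1$, and if the run ends we stop and say that the block \emph{answers}. If we never stop, the block is \emph{long}. In every case we finally undo the executed steps.
\end{definition}

Every string of the appropriate length is a block, and a block can be examined in space $O(\log n)$. Since $R_{0}=B^{2}$, we only execute folded runs which are defined. By Lemma \ref{faithful}, the executed steps are those of a true run, on any tape which agrees with $\theta\circ\pi_{j}$ on the last set $R_{u}$ that passed the test. So the examination is never stuck and, by Lemma \ref{finite}, a block which answers gives the right answer.

\begin{lemma}[Compression]\label{compress}
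A block which does not answer can be transformed, in place and in space $O(\log n)$, into a string of the same length whose first bit is $0$. The block can be recovered from this string and from $w$, in place and in space $O(\log n)$.
\end{lemma}

\begin{proof}
The pair $(j,t)$ takes $NT$ values. In each of the two cases, we will modify the tables and replace this pair by data which fit in $\log_{2}(NT)-2$ bits. One of the two bits saved records the case, and the other is set to $0$.

\emph{Long blocks.} We execute $t$ steps of the run through $\pi_{j}$, reaching a control $\kappa$ and a head position $\bar{g}$. We translate the table so that its new value at $x$ is its current value at $\bar{g}x$, which brings the head to $1_{H}$. Such a permutation of the cells can be performed in place, by rotating each of its cycles from the least element of that cycle. We then replace $(j,t)$ by $(j,\kappa)$. This saves two bits, since $T\geqslant 8K$.

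To recover the block, we run backwards from the control $\kappa$, with the head at $1_{H}$, until the vertex belongs to $O$. Steps commute with translations, and the original run did not return to $O$ during its first $T$ steps. Hence we go back exactly $t$ steps, and this gives $t$. Translating the table so as to bring the head to $1_{H}$ again restores $\theta$.

\emph{Collisions.} Suppose that the collision is at $s<T$. Then $\pi_{j}$ is injective on $R_{s-1}$ and not on $R_{s}$. We compute an index $i$ such that $\pi'_{i}$ is injective on $R_{s}$. We also compute the number $r$ of indices $j'<j$ such that $\pi_{j'}$ is not injective on $R_{s}$. We have $r<N/(4TN')$.

The index $j$ is determined by $r$ and $R_{s}$. However, our only access to $R_{s}$ is a run which uses $j$. We therefore move this run to the second table. For $u=s-1,s-2,\dots,0$, and for each $x\in R_{u}\setminus R_{u-1}$, we exchange the bits
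\begin{equation}
\theta(\pi_{j}(x))\quad\text{and}\quad\theta'(\pi'_{i}(x)).\nonumber
\end{equation}
Stage $u$ needs only the first $u$ steps of the run through $\pi_{j}$. These involve only the cells $\pi_{j}(R_{u-1})$, which have not been touched yet, because $\pi_{j}$ is injective on $R_{s-1}$. The exchanges can thus be performed in space $O(\log n)$. They are pairwise disjoint, both homomorphisms being injective on $R_{s-1}$.

Let $\beta$ be a tape which agrees on $R_{s-1}$ with the original $\theta\circ\pi_{j}$. It now agrees there with $\theta'\circ\pi'_{i}$. By Lemma \ref{faithful}, the original folded run, the run on $\beta$, and the run through $\pi'_{i}$ on the new table $\theta'$ have the same first $s$ steps. We replace $(j,t)$ by $(s,i,r,t)$, which takes at most $T\cdot N'\cdot N/(4TN')\cdot T=NT/4$ values.

To recover the block, we query $R_{s}$ by means of the run through $\pi'_{i}$ on $\theta'$. We enumerate the members of the long list which are not injective on it, and $r$ gives back $j$. We then perform the same exchanges, again for $u=s-1,\dots,0$, this time making the queries through $\pi'_{i}$ on $\theta'$. This is possible for the same reason as before, and it restores both tables.
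\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We first notice that $L$ is decidable in polynomial space. By Lemma \ref{finite}, some run ends within $K$ steps, and it consults at most $K|B|$ cells. It suffices to try all strings of $K|B|$ bits as the contents of the cells, in the order in which they are first consulted. The visited cells are stored as words in the generators, and compared using Lemma \ref{hash}. Any run that ends gives the right answer. Let $M$ be a polynomial bound on the number of bits used by this algorithm.

We view the catalytic tape as $M$ blocks, and we examine all of them. If one answers, we return its answer, and the tape is unchanged. Otherwise we compress each block by Lemma \ref{compress}. The first bits of the blocks now form a blank tape of length $M$, on which we run the polynomial space algorithm. We keep its answer, reset these $M$ bits to $0$, and recover all the blocks. The work space used is $O(\log n)$ throughout.
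\end{proof}

We can now state the characterisation.

\begin{theorem}[Characterisation]\label{main}
Let $G$ be a finitely generated linear group. If $G$ is finite, then $\Prog(G)=\cl{L}$. If $G$ is infinite, then $\Prog(G)=\cl{CL}$. The same holds for Markov programs.
\end{theorem}

\begin{proof}
If $G$ is finite, the tape $\beta=0$ has positive measure. The run on it therefore ends with the right answer, and it can be followed in logarithmic space. If $G$ is infinite, it has an element of infinite order, because a finitely generated linear torsion group is finite (Schur's theorem, see \cite{wehrfritz}). We conclude by Corollary \ref{lower}, Theorem \ref{upper} and Proposition \ref{markov}.
\end{proof}

\begin{corollary}
Let $G$ be an infinite finitely generated linear group. The languages decided with restoration by $G$-machines are exactly those of $\cl{CL}$, although these machines may visit any number of cells.
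\end{corollary}

\begin{proof}
One inclusion was shown in the proof of Corollary \ref{lower}. The other follows from Theorems \ref{tour} and \ref{upper}.
\end{proof}

\section{Hyperfiniteness}\label{hyper}

We finally relate these results to operator algebras. Let $G$ be infinite. Let $\Gamma_{G}$ be the group generated by the exchanges, the flip, the shifts, and the rational rotations of $p_{0}$. Writing $\mathfrak{S}_{\infty}$ for the finite permutations of $\N$, we have
\begin{equation}
\Gamma_{G}\cong\left((\mathbb{Q}/\Z)^{(\N)}\rtimes\mathfrak{S}_{\infty}\right)\times\left((\Z/2\Z)^{(G)}\rtimes G\right).\nonumber
\end{equation}
Let $\mathcal{N}_{G}=L^{\infty}(\Omega_{G})\rtimes\Gamma_{G}$ be the crossed product, and $u_{\gamma}$ the unitary associated to $\gamma\in\Gamma_{G}$. The adjacency operator of a graphing is the sum, over its edges $(v,v',C,\gamma)$, of the operators $e_{v'v}\otimes u_{\gamma}1_{C}$, where the $e_{v'v}$ are matrix units. For a successful graphing it is a hermitian partial isometry. Words and programs are thus hermitian operators of norm at most $1$ in matrix algebras over $\mathcal{N}_{G}$. When $\mathcal{N}_{G}$ is hyperfinite, they define projects in the sense of \cite{goi5}, with wager $0$ and a finite-dimensional dialect.

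\begin{proposition}\label{factor}
The algebra $\mathcal{N}_{G}$ is a factor of type $\mathrm{II}_{1}$. It is hyperfinite if and only if $G$ is amenable.
\end{proposition}

\begin{proof}
The group $\Gamma_{G}$ contains the translations by a dense subgroup of the compact group $\Omega_{G}$, so its action is ergodic. The action is also essentially free. An element acting non-trivially on the pointers fixes a null set of their values. An element with a non-trivial component in $G$ can only fix tapes which satisfy infinitely many independent equations. A non-trivial product of flips has no fixed point.

The crossed product by an essentially free ergodic action of an infinite countable group, preserving a probability measure, is a $\mathrm{II}_{1}$ factor. It is hyperfinite exactly when the group is amenable \cite{connes,takesaki}. Finally, $\Gamma_{G}$ maps onto $G$ with a locally finite kernel, so it is amenable if and only if $G$ is.
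\end{proof}

To see that hyperfiniteness by itself bounds nothing, we use a central extension in the style of P.~Hall \cite{hall}.

\begin{proposition}\label{solvable}
Every language $X$ belongs to $\Prog(G)$ for some infinite finitely generated solvable group $G$.
\end{proposition}

\begin{proof}
Let $H=(\Z/2\Z)^{(\Z)}\rtimes\Z$, generated by a lamp $l$ and a translation $t$. To a word $w$ we associate $h_{w}=l^{w_{1}}t\cdots l^{w_{n}}t\,t$. These elements are pairwise distinct. Their components in $\Z$ are positive, so no $h_{w}^{-1}$ is of the form $h_{w'}$. Let $\chi$ be the characteristic function of $\{h_{w}~|~w\in X\}$. We make $E=(\Z/2\Z)^{(H)}\times\Z/2\Z$ into a group by
\begin{equation}
(u,\zeta)(v,\zeta')=\Big(u+v,\ \zeta+\zeta'+\sum_{h,h'\in H}u_{h}v_{h'}\chi(h^{-1}h')\Big).\nonumber
\end{equation}
This law is associative because the last sum is bilinear, and $E$ is nilpotent of class at most $2$. The group $H$ acts on $E$ by left translation of the indices, and we put $G=E\rtimes H$. This group is solvable. It is generated by $l$, $t$, $z=(0,1)$, and the element $a=(u,0)$ where $u$ is the characteristic function of $\{1_{H}\}$. For $h\in H$, we have
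\begin{equation}
[a,hah^{-1}]=z^{\chi(h)+\chi(h^{-1})}.\nonumber
\end{equation}
Hence $w\in X$ if and only if the element $g=[a,h_{w}ah_{w}^{-1}]$ differs from $1_{G}$.

A $G$-machine can spell $g$ and its inverse in the generators while reading $w$. It goes to $g$, reads the bit there, and comes back. It then flips the bit under the head, makes the same trip again, and undoes the flip. The two bits it has read are equal if and only if $g\neq 1_{G}$. This decides $X$ with restoration, and Theorem \ref{tour} applies.
\end{proof}

\begin{theorem}\label{verdict}~
\begin{enumerate}
\item The algebra $\mathcal{N}_{\Z}$ is the hyperfinite factor of type $\mathrm{II}_{1}$, and $\Prog(\Z)=\cl{CL}$.
\item If $G$ is the free group on two generators, or $SL_{3}(\Z)$, then $\mathcal{N}_{G}$ is not hyperfinite, and $\Prog(G)=\cl{CL}$.
\item There are groups $G$ such that $\mathcal{N}_{G}$ is the hyperfinite factor of type $\mathrm{II}_{1}$ and $\Prog(G)$ contains an undecidable language.
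\end{enumerate}
\end{theorem}

\begin{proof}
The groups of the first two statements are finitely generated, infinite and linear. Solvable groups are amenable, and the groups of the second statement are not. It remains to apply Theorem \ref{main} and Propositions \ref{factor} and \ref{solvable}.
\end{proof}

\begin{remark}
In all three cases the average length of runs is polynomial, by Lemma \ref{finite}. The number $K$ is the trace of the carrier divided by the trace of the set of initial points, and its derivation uses no other property of the algebra. By Corollary \ref{zpp}, the undecidability in the third case comes entirely from the word problem of the group.
\end{remark}

\section{Conclusion}

Adding a shift to the finite permutations takes geometry of interaction from logarithmic space to catalytic logarithmic space. The class obtained is the same for all infinite finitely generated linear groups, amenable or not. Some questions are left open by our proofs.

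\paragraph{Arbitrary hermitian operators.} With signed weights, alternating paths interfere, and a finite run no longer certifies an answer. The trace then plays the role of a maximally mixed quantum state. It would be interesting to know which quantum class is obtained, and whether hyperfiniteness matters at that level.

\paragraph{Other groups.} Linearity was used for Lemma \ref{hash} and to find an element of infinite order. We do not know whether $\Prog(G)\subseteq\cl{CL}$ holds as soon as the word problem of $G$ is in $\cl{L}$. The difficulty is to address the visited cells without the help of finite quotients.

\paragraph{A logic for catalysis.} Whether a program decides a language is a semantic condition, as is membership in a conduct. Theorem \ref{main} suggests looking for an exponential connective whose proofs are interpreted by our programs. This would give a type system for $\cl{CL}$.

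\end{document}
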